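# Pure Differential Privacy and the Entropy Numbers of Linear Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal error of pure ε-differentially private query release, for every workload of linear queries, every error norm and every database size n ≥ 1/ε, up to a factor O(log²(2εn)). The answer is given by the entropy numbers of the workload. As a consequence, a class of fat-shattering dimension d on a universe of size T can be released to error α from O(d log T/(εα²)) records, with no hidden logarithms. This improves Roth's bound Õ(d log T/(εα³)) and contains the recent square-root bound for finite workloads. We also show that, for every workload, the optimal errors under pure and approximate privacy differ by a factor O(log T · log²(2εn)).

## 1. Introduction

### 1.1 Setting

Let X be a finite universe of size T ≥ 2, and let Δ be the set of probability vectors on X. Write $\mathbf 1_x$ for the point mass at x. A database $D\in X^n$ has empirical distribution $p_D\in\Delta$. Two databases are neighbours if they differ in one record.

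A *workload* is a nonempty, possibly infinite, set $Q\subseteq[0,1]^X$. Put
$$\|v\|_Q=\sup_{q\in Q}|\langle q,v\rangle|,\qquad 
\operatorname{opt}_{\varepsilon,\delta}(Q,n)=\inf_M\max_{D\in X^n}\mathbb E\|M(D)-p_D\|_Q .$$
The infimum is over (ε,δ)-differentially private (DP) mechanisms $M:X^n\to\Delta$. Allowing arbitrary answer vectors changes it by at most a factor 2, since one can project onto Δ. We write $\operatorname{opt}_\varepsilon$ when δ = 0.

Throughout, 0 < ε ≤ 1 and **L = εn ≥ 1**. The mechanism and its error bounds do not need ε ≤ 1. The letters c and C denote positive absolute constants that may change between occurrences, and log is to base 2.

The fat-shattering dimension $\operatorname{fat}_\gamma(Q)$ is the largest size of a set S ⊆ X for which there are levels $(r_x)_{x\in S}$ with the following property: for every $\sigma\in\{\pm1\}^S$, some q ∈ Q has $\sigma_x(q(x)-r_x)\ge\gamma$ for all x ∈ S.

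### 1.2 The best previous results

**Bounds by dimension.** Roth [1], extending Blum, Ligett and Roth [2], showed that pure DP release with error α is possible from
$$n=\tilde O\!\left(\frac{\operatorname{fat}_{c\alpha}(Q)\log T}{\varepsilon\alpha^3}\right)$$
records.

**Bounds by cardinality.** For k queries, Fitzsimons [3] proved in 2026 that $n=O(\log k\log T/(\varepsilon\alpha^2))$ suffices, resolving a conjecture of Nikolov and Ullman [4]. Zou [5] gave a polynomial-time mechanism with $n=O(\log k\log(T/\beta)/(\varepsilon\alpha^2))$ for failure probability β. These bounds match Hardt's lower bound [6] for worst-case workloads in the high-dimensional regime.

For a class of VC dimension d, Sauer's lemma turns these results into $O(d\log^2T/(\varepsilon\alpha^2))$, which is incomparable with Roth's bound. Infinite real-valued classes must first be replaced by a sup-norm net.

**Bounds for a given workload.** For Euclidean error, mechanisms are known that are optimal up to polylog(k) for unbounded databases [7, 8], and up to polylog(k,T) for bounded databases [9]. See also [10]. For worst-coordinate error and general n, the net mechanism and the packing bound determine the sample complexity only up to a factor of order 1/α [11]. I know of no earlier polylogarithmic characterization in that setting.

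### 1.3 New results

Let $H=\{v\in\mathbb R^X:\sum_xv_x=0\}$ and $\|v\|_{\rm tv}=\frac12\|v\|_1$. Define
$$K=\Delta-\Delta=\{v\in H:\|v\|_{\rm tv}\le1\},\qquad B=\{v\in H:\|v\|_Q\le1\}.$$
For an integer m ≥ 1, the *entropy number* $e_m$ is the least ρ such that $K\subseteq F+\rho B$ for some F ⊂ H with $|F|\le2^{m-1}$.

Let κ be the dimension of H modulo the null space of $\|\cdot\|_Q$, so that κ ≤ min{|Q|, T−1}. We exclude the trivial case κ = 0. Then each $e_m$ is positive, and it is attained by compactness. Define
$$\Lambda=\frac1L\max_{1\le m\le L}m\,e_m,\qquad 
U=\frac1L\Bigg(\sum_{j=0}^{\lfloor\log L\rfloor}\sqrt{2^je_{2^j}}\Bigg)^2 .$$

**Theorem 1 (every workload).**
$$c\,\Lambda\ \le\ \operatorname{opt}_\varepsilon(Q,n)\ \le\ 70\,U\ \le\ C\log^2\!\big(2\min\{L,\kappa\}\big)\,\Lambda .$$
Moreover, for each β ∈ (0,1) there is an ε-DP mechanism whose error is at most $64\,(U+\ln(1/\beta)/L)$ with probability at least 1−β.

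The approximation factor is thus bounded independently of T and |Q|. By duality, every seminorm on H is a multiple of some $\|\cdot\|_Q$, so the theorem covers every error norm.

For the next result, let
$$\mathfrak R(s)=\max_{x_1,\dots,x_s\in X}\mathbb E\sup_{q\in Q}\Big|\frac1s\sum_{i=1}^s\sigma_iq(x_i)\Big|$$
be the worst-case Rademacher complexity, where the $\sigma_i$ are independent uniform signs.

**Theorem 2 (fat-shattering dimension).** Let ℓ = min{⌊L⌋, T}.

(a) For every γ > 0 and every $d\ge\max\{1,\operatorname{fat}_\gamma(Q)\}$,
$$U\le C\,\frac\ell L\,\mathfrak R\!\left(\Big\lceil\frac{\ell}{\ln(\mathrm eT/\ell)}\Big\rceil\right)
\le C\,\frac\ell L\min\Bigg\{1,\ \gamma+\sqrt{\frac{d\ln(\mathrm eT/\ell)}{\ell}}\Bigg\}.$$
In particular, an ε-DP mechanism has error at most α ∈ (0,1) with probability at least 1−β whenever
$$\boxed{\,n\ \ge\ C\left(\frac{\max\{1,\operatorname{fat}_{c\alpha}(Q)\}\,\log T}{\varepsilon\alpha^2}+\frac{\log(1/\beta)}{\varepsilon\alpha}\right).}$$

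(b) For every integer d ≥ 10 log(2ℓ), there is a Boolean workload with $|Q|\le2^d$, and hence $\operatorname{fat}_\gamma(Q)\le d$ for all γ > 0, such that
$$\operatorname{opt}_\varepsilon(Q,n)\ge c\,\frac\ell L\min\Bigg\{1,\sqrt{\frac{d\ln(\mathrm eT/\ell)}{\ell}}\Bigg\}.$$

Part (a) removes a factor 1/α and all hidden logarithms from Roth's theorem. For VC classes it removes a factor log T from the bound obtained from [3, 5] by Sauer's lemma. Since $\operatorname{fat}_\gamma(Q)\le\log|Q|$, it also contains the sample bounds of [3, 5]. Part (b) is essentially Hardt's construction [6]. We include it to show that (a) is sharp up to a constant factor in that range of d.

**Theorem 3 (pure versus approximate privacy).** For every workload and every δ ≤ ε/100,
$$\operatorname{opt}_\varepsilon(Q,n)\le C\log T\,\log^2\!\big(2\min\{L,\kappa\}\big)\operatorname{opt}_{\varepsilon,\delta}(Q,n).$$
The ratio of the two optima can be as large as c log T.

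**Theorem 4 (both ends of Theorem 1 are attained).** For every ε there are arbitrarily large n and two workloads $Q^+,Q^-$, both with Λ = Θ(1/L) and U = Θ(log²L/L), such that
$$\operatorname{opt}_\varepsilon(Q^+,n)=\Theta(U),\qquad \operatorname{opt}_\varepsilon(Q^-,n)=\Theta(\Lambda).$$

### 1.4 The idea, and what is borrowed

The mechanisms of [1, 2] run the exponential mechanism [12] once over a net, and require it to be accurate to within α. This costs a factor 1/α beyond the logarithm of the net size.

We first ask only for a net point that *would be* accurate if a constant fraction of the records were changed. This avoids the factor 1/α. What remains to be estimated lies in a shrunken copy of K, which has a smaller net. We then repeat.

The score is an inverse-sensitivity score [13], an idea that also appears in [3]. Dividing a privacy budget among scales appears in [7, 8, 14], and nets of empirical distributions go back to Maurey. Our lower bound combines the packing argument of [7] with a posterior-mean argument in the spirit of [15], followed by an iteration of coverings of a kind familiar in convex geometry. The example $Q^+$ is related to lower bounds for counting on trees [16, 17].

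### 1.5 Elementary facts

**(E1)** By symmetry and convexity, $e_1=\max_{v\in K}\|v\|_Q=\max_{x,x'}\|\mathbf 1_x-\mathbf 1_{x'}\|_Q\le1$.

**(E2)** For m ≥ m′, we have $e_m\le3\cdot2^{-(m-m')/\kappa}e_{m'}$. Indeed, for ρ ≤ 1 the unit ball of a κ-dimensional normed space is covered by at most $(3/\rho)^\kappa$ balls of radius ρ.

**(E3)** If K or Δ contains more than $2^{m-1}$ points at pairwise Q-distance at least ρ, then $e_m\ge\rho/2$.

**(E4)** If P ⊂ Δ is a ρ-net of Δ for $\|\cdot\|_Q$ and $|P|^2\le2^{m-1}$, then $e_m\le2\rho$. To see this, take F = P − P.

We write $P_s=\{p_D:D\in X^s\}$.

## 2. The mechanism

We define the mechanism on all p ∈ Δ and prove the stronger privacy property
$$\Pr[M(p)\in E]\le\exp\big(L\|p-p'\|_{\rm tv}\big)\Pr[M(p')\in E]\tag{1}$$
for all p, p′ ∈ Δ and all events E. Neighbouring databases satisfy $\|p_D-p_{D'}\|_{\rm tv}\le1/n$, so (1) implies ε-DP.

### Parameters

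Let J = ⌊log L⌋. Put $w_j=\sqrt{2^je_{2^j}}$ for 0 ≤ j ≤ J, $w_{-1}=0$, and $W=\sum_{j=0}^Jw_j$. Then $U=W^2/L\ge e_1/L$.

Fix an integer b with 0 ≤ b ≤ J. Set $t_{J+1}=1$ and $a_{J+1}=0$. For b ≤ j ≤ J, set
$$L_j=\frac{Lw_{j-1}}{2W}+\frac{L\,2^{b-j}}4,\qquad t_j=\frac{4\cdot2^j}{L_j},\qquad a_j=\sum_{i=j}^Jt_{i+1}e_{2^i}.$$
Note that $\sum_jL_j\le L$. Choose $F_j\subset H$ with $|F_j|\le2^{2^j-1}$ and $K\subseteq F_j+e_{2^j}B$. None of these choices depends on the data.

For b ≤ j ≤ J+1 and any y whose coordinates sum to 1, define
$$S_j(p,y)=\min_{z\in a_jB}\|p-y-z\|_{\rm tv}.$$

### Algorithm

1. Let $y_{J+1}$ be a fixed point of Δ.
2. For j = J, J−1, …, b, draw $y_j$ from the finite set $y_{j+1}+t_{j+1}F_j$, choosing y with probability proportional to $\exp(-L_jS_j(p,y)/2)$.
3. Output a point of Δ nearest to $y_b$ in $\|\cdot\|_Q$, with ties broken by a fixed rule.

### Privacy

A distance to a fixed set is 1-Lipschitz, so
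$$|S_j(p,y)-S_j(p',y)|\le\|p-p'\|_{\rm tv}.$$
Given the earlier choices, replacing p by p′ therefore changes each probability in round j by a factor at most $\exp(L_j\|p-p'\|_{\rm tv})$. Multiplying over the rounds gives (1).

### Accuracy

Put $s_j=S_j(p,y_j)$ and $\zeta_j=(s_j-t_j)_+$. Since $p-y_{J+1}\in K$, we have $\zeta_{J+1}=0$.

**Claim.** In round j, some candidate y has $S_j(p,y)\le\zeta_{j+1}$.

*Proof.* Write $p-y_{j+1}=s_{j+1}v+z$ with v ∈ K and $z\in a_{j+1}B$. Let $v'=\min\{1,s_{j+1}/t_{j+1}\}\,v$. Then v′ ∈ K and
$$s_{j+1}v=t_{j+1}v'+\zeta_{j+1}v.$$
Write v′ = f + z′ with $f\in F_j$ and $z'\in e_{2^j}B$. For the candidate $y=y_{j+1}+t_{j+1}f$,
$$p-y=\zeta_{j+1}v+(z+t_{j+1}z')\in\zeta_{j+1}K+a_jB.\qquad\square$$

Let $\xi_j=(s_j-\zeta_{j+1}-t_j)_+$. Compare the total weight of the candidates with large score to the weight of the candidate in the claim. For u ≥ 0, conditionally on the earlier rounds, this gives
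$$\Pr[\xi_j>u]\le2^{2^j-1}\exp\!\big(-L_j(t_j+u)/2\big)\le\tfrac12\exp\!\big(-2^j-L_ju/2\big).\tag{2}$$
Since $\zeta_j\le\zeta_{j+1}+\xi_j$, we have $s_b\le t_b+\sum_j\xi_j$. Also $p-y_b\in s_bK+a_bB$, and step 3 at most doubles the error. By (E1),
$$\|M(p)-p\|_Q\le2a_b+2e_1\Big(t_b+\sum_{j=b}^J\xi_j\Big).\tag{3}$$

For b ≤ i < J,
$$t_{i+1}e_{2^i}=\frac{8w_i^2}{L_{i+1}}\le\frac{16w_iW}L.$$
For i = J, we have $t_{J+1}e_{2^J}=w_J^2/2^J\le2w_JW/L$. Hence
$$a_b\le16U,\qquad t_b\le16\cdot2^b/L.\tag{4}$$

**Expected error.** Take b = 0. Integrating (2) gives
$$\sum_j\mathbb E\xi_j\le\sum_j\frac{\exp(-2^j)}{L_j}\le\frac4L\sum_{j\ge0}2^j\exp(-2^j)<\frac3L.$$
By (3) and (4), the expected error is at most $32U+38e_1/L\le70U$.

**High probability.** Let b ≥ 0 be the least integer with $2^b\ge\ln(1/\beta)$, so that $2^b\le1+2\ln(1/\beta)$. If b > J, then ln(1/β) > L/2, and a constant output satisfies the claimed bound.

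Otherwise, by (2), all the $\xi_j$ vanish except with probability at most $\frac12\sum_{j\ge b}\exp(-2^j)\le\beta$. When they all vanish, (3) and (4) bound the error by $64(U+\ln(1/\beta)/L)$.

**Comparison of U with Λ.** Each $w_j$ is at most $\sqrt{L\Lambda}$, so $U\le(J+1)^2\Lambda$. If $2^j>\kappa^2$, then (E2) gives $w_j^2\le6\cdot2^j\,2^{-2^{j/2}}e_1$. These terms contribute at most $C\sqrt{e_1}\le C\sqrt{L\Lambda}$ to W, and there are at most 1 + 2 log κ other terms. Thus also $U\le C\log^2(2\kappa)\Lambda$.

This proves Theorem 1 except for its first inequality.

**Remark (Roth's model).** In [1], databases are vectors $D\in\mathbb R_+^X$, neighbours are at ℓ₁-distance at most 1, and accuracy is required whenever $\|D\|_1\ge n$. Fix $x_0\in X$ and run our mechanism on
$$\pi(D)=\frac{D+(n-\|D\|_1)_+\mathbf 1_{x_0}}{\max\{n,\|D\|_1\}}.$$
This map is continuous. On either side of $\|D\|_1=n$, its derivative in direction v has tv-norm at most $\|v\|_1/n$. So (1) gives ε-DP. When $\|D\|_1\ge n$, the output approximates $D/\|D\|_1$, and it can be rescaled as in [1]. Our upper bounds therefore hold in that model too.

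## 3. The lower bound

Packing arguments apply to actual databases, whereas $e_m$ concerns all of K. Rounding a distribution to a database by sampling would lose too much. We use the private mechanism itself to do the rounding.

**Proposition 5.** Let δ ≤ ε/100, and let M be (ε,δ)-DP with expected error at most α on every $D\in X^n$. Then Λ ≤ Cα log T. If δ = 0, then Λ ≤ Cα.

*Proof.* **Step 1: smaller databases.** Let g = ⌊1/ε⌋ ≥ 1/(2ε), and let r be an integer with 1 ≤ r ≤ L. Given $D\in X^r$, form $\tilde D\in X^n$ by repeating each record g times and padding with a fixed record $x_0$. Put
$$M_r(D)=\frac{nM(\tilde D)-(n-rg)\mathbf 1_{x_0}}{rg}.$$
Then
$$\mathbb E\|M_r(D)-p_D\|_Q\le\eta_r:=2L\alpha/r.$$
By group privacy, $M_r$ is (1,δ′)-DP with δ′ ≤ e/100, and δ′ = 0 if δ = 0.

Adding the privacy inequalities for an event and for its complement shows that neighbours D, D′ satisfy
$$d_{\rm TV}\big(M_r(D),M_r(D')\big)\le\frac{\mathrm e-1+2\delta'}{\mathrm e+1}<0.48.\tag{5}$$
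In particular, $M_1(x)$ and $M_1(x')$ can be coupled to agree with probability at least 1/2. Hence $\frac12\|\mathbf 1_x-\mathbf 1_{x'}\|_Q\le2\eta_1$, and
$$e_1\le8L\alpha.\tag{6}$$

**Step 2: rounding.** Fix p ∈ Δ. Draw $D=(x_1,\dots,x_r)$ i.i.d. from p. Let $Y=M_r(D)$ and
$$\bar p=\mathbb E[p_D\mid Y]=\frac1r\sum_{i=1}^r\operatorname{Law}(x_i\mid Y).$$
For each i,
$$\mathbb E\|\operatorname{Law}(x_i\mid Y)-p\|_{\rm tv}
=\mathbb E\,d_{\rm TV}\big(\operatorname{Law}(Y\mid x_i),\operatorname{Law}(Y)\big)\le0.48.$$
The equality holds because both sides equal the total variation distance between the law of $(x_i,Y)$ and the product of its marginals. The inequality follows from (5), independence of the records, and convexity. Therefore $\mathbb E\|\bar p-p\|_{\rm tv}\le0.48$.

Jensen's inequality gives $\mathbb E\|\bar p-Y\|_Q\le\eta_r$, and so $\mathbb E\|\bar p-p_D\|_Q\le2\eta_r$. Since 48/49 + 1/50 < 1, Markov's inequality yields an outcome with both
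$$\|\bar p-p\|_{\rm tv}\le0.49\quad\text{and}\quad\|\bar p-p_D\|_Q\le100\eta_r.$$
Thus $\Delta\subseteq P_r+0.49K+100\eta_rB$. With θ = 0.98, it follows that
$$K\subseteq(P_r-P_r)+\theta K+200\eta_rB.\tag{7}$$

**Step 3: counting.** We always have $|P_r-P_r|\le T^{2r}$.

If δ = 0, take a maximal set $P'\subseteq P_r$ with pairwise Q-distances greater than $4\eta_r$. The balls of radius $2\eta_r$ about its points are disjoint. The output of $M_r$ lies in each ball with probability at least 1/2 on the corresponding database, and hence with probability at least $\mathrm e^{-r}/2$ on any fixed database. So $|P'|\le2\mathrm e^r$. Consequently P′ − P′ is an $8\eta_r$-net of $P_r-P_r$ of size at most $4\mathrm e^{2r}\le2^{5r}$.

Put A = 416Lα. Let h = 5 if δ = 0, and h = 2 log T otherwise. By (7), for every integer 1 ≤ r ≤ L there is a set $G_r\subset H$ with
$$|G_r|\le2^{hr},\qquad K\subseteq G_r+\theta K+(A/r)B.\tag{8}$$

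**Step 4: removing θK.** Let m be an integer with 2 ≤ m ≤ L. Put $\lambda=\sqrt\theta$ and ρ = (1−λ)(m−1)/h. Let I ≥ 0 be the least integer with $\rho\lambda^I<1$. For 0 ≤ i < I, let $r_i=\lfloor\rho\lambda^i\rfloor$. Then $1\le r_i\le L$ and $r_i\ge\rho\lambda^i/2$.

Applying (8) repeatedly gives
$$K\subseteq\sum_{i<I}\theta^iG_{r_i}+\theta^IK+\Big(\sum_{i<I}\frac{\theta^iA}{r_i}\Big)B.$$
The first sum has at most $2^{h\sum r_i}\le2^{m-1}$ elements. By (6), $K\subseteq AB$, and also $\theta^I\le\lambda^I<1/\rho$. Therefore
$$e_m\le\frac A\rho+\frac{2A}{\rho(1-\lambda)}\le\frac{ChA}m.$$
The case m = 1 is (6). Hence Λ ≤ Chα. ∎

This completes the proof of Theorem 1.

**Proof of Theorem 3.** The inequality follows from Theorem 1 and Proposition 5.

For the last assertion, let Q consist of the indicators of single points, and let L ≥ log T. By (E3), $e_{\lfloor\log T\rfloor}\ge1/2$, so $\operatorname{opt}_\varepsilon\ge c\log T/L$. On the other hand, adding independent uniform noise from [−1/δ, 1/δ] to each count is (0,δ)-DP. For δ = ε/100, its error after normalization and projection is at most 200/L. ∎

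## 4. Fat-shattering dimension

We use two published results. Let N(Q,μ,t) be the covering number of Q at radius t in $L_2(\mu)$.

* **Mendelson–Vershynin [18, Theorem 1].** There are absolute constants $C_0,c_0>0$ such that, for every probability measure μ and every 0 < t < 1,
$$N(Q,\mu,t)\le(2/t)^{C_0\operatorname{fat}_{c_0t}(Q)}.$$
* **Dudley's entropy bound, in truncated form** (see [19]). For 0 < τ < 1,
$$\mathfrak R(s)\le C\tau+\frac C{\sqrt s}\sup_\mu\int_\tau^1\sqrt{\ln\big(2N(Q,\mu,t)\big)}\,dt.$$

Take $\tau=\gamma/c_0$. Since $\sqrt{\ln(2/t)}$ is integrable on (0,1), and $\mathfrak R(s)\le1$ handles the case τ ≥ 1, we obtain
$$\mathfrak R(s)\le C\min\{1,\gamma+\sqrt{d/s}\}\qquad\text{for }d\ge\max\{1,\operatorname{fat}_\gamma(Q)\}.\tag{9}$$

We also need the regularity estimate
$$\mathfrak R(s)\le\sqrt{6s'/s}\;\mathfrak R(s')\qquad(1\le s\le s').\tag{10}$$
To prove it, let k = ⌊s′/s⌋ ≥ s′/(2s), and repeat each point of an extremal s-tuple k times. A sum Z of k independent signs satisfies
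$$\mathbb E|Z|\ge(\mathbb EZ^2)^{3/2}/(\mathbb EZ^4)^{1/2}\ge\sqrt{k/3}.$$
Jensen's inequality over the magnitudes of these sums gives $ks\,\mathfrak R(ks)\ge\sqrt{k/3}\;s\,\mathfrak R(s)$. Jensen's inequality also shows that $s\mathfrak R(s)$ is nondecreasing. Together these give (10).

### Proof of Theorem 2(a)

For 1 ≤ m ≤ T, let u(m) = m/ln(eT/m), which is increasing in m. Put $s_*=\lceil u(\ell)\rceil$.

Fix an integer 1 ≤ m ≤ ℓ, and let s = max{1, ⌊u(m)/50⌋}. We claim that
$$e_m\le4\mathfrak R(s).\tag{11}$$
If s = 1, this follows from $e_1\le2\mathfrak R(1)$.

Suppose s ≥ 2. By symmetrization, the empirical distribution of s independent samples from any p has expected Q-distance at most $2\mathfrak R(s)$ from p. So $P_s$ is a $2\mathfrak R(s)$-net of Δ. Its size is $\binom{T+s-1}s\le(2\mathrm eT/s)^s$.

Put y = ln(eT/m) ≥ 1. The function s ln(2eT/s) is increasing for s ≤ 2T, and s ≤ m/(50y). Hence
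$$2\ln|P_s|\le\frac{2m}{50y}\,(y+\ln y+\ln100)\le0.28\,m\le(m-1)\ln2.$$
Now (E4) proves (11).

We have $u(m)/100\le s\le s_*$. Either $s_*=1$, in which case $s=s_*$, or $s_*\le2u(\ell)$. In both cases,
$$\frac{s_*}s\le200\,\frac{u(\ell)}{u(m)}\le200\,\frac\ell m\Big(1+\ln\frac\ell m\Big)\le400\Big(\frac\ell m\Big)^{3/2}.$$
By (10) and (11),
$$m\,e_m\le C\,\ell\,\mathfrak R(s_*)\,(m/\ell)^{1/4}\qquad(1\le m\le\ell).$$
If ℓ < m ≤ L, then ℓ = T > κ. In this case (E2) with m′ = ℓ gives
$$m\,e_m\le C\,\ell\,\mathfrak R(s_*)\,(m/\ell)\,2^{-m/\ell}.$$

Summing the square roots of these bounds over $m=2^j$ gives $LU\le C\ell\,\mathfrak R(s_*)$. This is the first inequality of (a), and the second follows from (9).

Since 1 ≤ ℓ ≤ L, we have in particular
$$U\le C\Big(\gamma+\sqrt{d\ln(\mathrm eT)/L}\Big).$$
Take γ = cα and apply the high-probability part of Theorem 1 to obtain the boxed bound. ∎

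### Proof of Theorem 2(b)

Let s = ⌈u(ℓ)/4⌉ and a = ⌊T/s⌋. Then s ≤ min{ℓ, T/2}, so a ≥ max{2, ⌊T/ℓ⌋} and s log a ≥ cℓ.

The Gilbert–Varshamov bound gives a code in $[a]^s$ with distance at least s/4 and at least $a^{s/6}$ words. Keep exactly $2^m$ of these words, for an integer m with max{1, cℓ} ≤ m ≤ ℓ. Embed [s]×[a] in X, and identify each word with the uniform distribution on its graph.

Let p, p′ be two of these distributions, and let q be a uniformly random Boolean function. Then $2s\langle q,p-p'\rangle$ is a sum of h ≥ s/2 independent signs. Split the signs into k = min{h, ⌊d/10⌋} groups, each of size at least h/(2k).

By the Paley–Zygmund inequality and symmetry, a sum of g signs is at least $\sqrt{g/2}$ with probability at least 1/24. Apply this to every group. With probability at least $24^{-k}\ge2^{-d/2}$,
$$\langle q,p-p'\rangle\ge\frac{\sqrt{hk}}{4s}\ge c\min\{1,\sqrt{d/s}\}.$$

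Let Q consist of $2^d$ independent random functions. A given pair fails to be separated in this way with probability at most $\exp(-2^{d/2})\le\exp(-2\ell)$. There are fewer than $4^\ell$ pairs, so some choice of Q separates them all.

For this Q, (E3) gives $e_m\ge c\min\{1,\sqrt{d/s}\}$. Since s ≤ max{1, u(ℓ)} and m ≥ cℓ, the lower bound of Theorem 1 finishes the proof. ∎

### Below the square-root rate

Some lower bound on d is needed in Theorem 2(b), because for bounded VC dimension Theorem 1 gives a faster rate.

**Corollary 6.** Let v > 1. Suppose Q is Boolean and induces at most $As^v$ patterns on any s points, for every s ≥ 1. Then
$$\operatorname{opt}_\varepsilon(Q,n)\le C_{A,v}\Big(\frac{\log T}{\varepsilon n}\Big)^{\frac12+\frac1{2v}}.$$
This applies, for example, to halfspaces on any finite set $X\subset\mathbb R^v$ with v ≥ 2.

*Proof.* Let ν = 1/2 + 1/(2v) < 1. Matoušek's bound on approximations of set systems [20] states that, under this hypothesis, each p ∈ Δ is within Q-distance $C_{A,v}s^{-\nu}$ of the empirical distribution of at most s points.

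There are at most $T^{2s}$ such distributions. By (E4), and by (E1) for small m, we get $e_m\le C_{A,v}(\log T/m)^\nu$. Since ν < 1, the resulting bound on the sum defining U is a geometric series dominated by its last term. ∎

## 5. Proof of Theorem 4

Fix an integer N ≥ 32. Let R = ⌊N/(16ε)⌋ and $n=2^NR$. Then
$$2^N\le N2^N/32\le L\le N2^N/16,$$
so log L = Θ(N).

### The workload $Q^+$

Let $X=\{0,1\}^N\times\{\pm1\}^N$, and write $i_{\le j}$ for the length-j prefix of $i\in\{0,1\}^N$. The queries are
$$q(i,\sigma)=\frac12+\frac12\sum_{j=1}^N2^{-j}\sigma_jf_j(i_{\le j}),$$
where the functions $f_j:\{0,1\}^j\to\{\pm1\}$ are arbitrary.

Define linear maps $A_j:\mathbb R^X\to\mathbb R^{\{0,1\}^j}$ by $A_j\mathbf 1_{(i,\sigma)}=\sigma_j\mathbf 1_{i_{\le j}}$. For v ∈ H and i uniform on $\{0,1\}^N$,
$$\|v\|_{Q^+}=\frac12\sum_{j=1}^N2^{-j}\|A_jv\|_1=\frac12\,\mathbb E_i\sum_{j=1}^N\big|(A_jv)(i_{\le j})\big|.\tag{12}$$

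**Entropy numbers.** The set $A_jK$ lies in an ℓ₁-ball of radius 2 in dimension $2^j$. Fix an integer k ≥ 1. For each level j < k, cover this ball by at most $(3\cdot4^{k-j})^{2^j}\le2^{4(k-j)2^j}$ balls of radius $2\cdot4^{j-k}$.

These covers divide K into at most $2^{8\cdot2^k}$ cells. By (12), each cell has diameter at most
$$\frac12\Big(\sum_{j<k}2^{-j}\cdot4\cdot4^{j-k}+\sum_{j\ge k}4\cdot2^{-j}\Big)\le6\cdot2^{-k}.$$
So $e_m\le C/m$ for all m. It follows that Λ ≤ C/L and U ≤ CN²/L.

**Error.** Draw independent uniform vectors $\sigma^i\in\{\pm1\}^N$, one for each $i\in\{0,1\}^N$. Let D contain R copies of each $(i,\sigma^i)$, and let M be any ε-DP mechanism.

Fix i and condition on all the other sign vectors. Then
$$(A_jp_D)(i_{\le j})=2^{-N}\sigma^i_j+b_j$$
for known numbers $b_j$. Let $\hat\sigma_j$ be the sign of $(A_jM(D))(i_{\le j})-b_j$, with ties broken as +1. Each wrong sign forces an error of at least $2^{-N}$ in the corresponding term of (12).

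Changing $\sigma^i$ changes at most R records. So for every value of $\sigma^i$, the law of $\hat\sigma$ is at most $\exp(\varepsilon R)\le\exp(N/16)$ times one fixed law. By Hoeffding's inequality, a guess independent of $\sigma^i$ has at most N/4 wrong signs with probability at most exp(−N/8). Hence $\hat\sigma$ has at most N/4 wrong signs with probability at most exp(−N/16) < 1/2.

Averaging over i in (12),
$$\mathbb E\|M(D)-p_D\|_{Q^+}\ge\frac{N2^{-N}}{16}\ge\frac{N^2}{512L}.$$
Together with Theorem 1, this shows that Λ = Θ(1/L) and that both U and $\operatorname{opt}_\varepsilon$ are Θ(N²/L).

### The workload $Q^-$

Let X be the disjoint union of sets $X_1,\dots,X_N$ with $|X_j|=2^j$. The queries are $2^{-j}$ times the indicator of S, for all j and all $S\subseteq X_j$.

**Error.** Add independent Laplace noise $Z_x$ of scale 2/L to each coordinate of $p_D$. This is ε-DP, and
$$\|Z\|_{Q^-}\le\max_j\,2^{-j}\sum_{x\in X_j}|Z_x|.$$
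The j-th average has mean 2/L and standard deviation $2^{-j/2}\cdot2/L$. So the maximum has expectation at most $(2/L)(1+\sum_j2^{-j/2})$. Projecting onto Δ gives $\operatorname{opt}_\varepsilon\le C/L$.

**Entropy numbers.** The vectors of H supported on $X_j$ form a space of dimension $2^j-1$, on which $\|v\|_{Q^-}=2^{-j}\|v\|_{\rm tv}$. By volume comparison, the tv-unit ball of this space contains at least $3^{2^j-1}$ points at pairwise tv-distance at least 1/3.

By (E3), $e_{2^j}\ge2^{-j}/6$ for 1 ≤ j ≤ N. Hence Λ ≥ c/L and U ≥ cN²/L. Together with Theorem 1, this shows that U = Θ(N²/L) and that both Λ and $\operatorname{opt}_\varepsilon$ are Θ(1/L). ∎

## 6. Scope

The results are information-theoretic, like those of [1, 3]. The mechanism enumerates nets that may be exponentially large, so it does not supersede Zou's algorithm [5] in running time. It also needs Q in advance, so it does not address the online setting with an unknown class. By Theorem 4, a constant-factor characterization for every workload would need information beyond Λ and U.

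## References

1. A. Roth. Differential privacy and the fat-shattering dimension of linear queries. RANDOM 2010. arXiv:1004.3205.
2. A. Blum, K. Ligett, A. Roth. A learning theory approach to noninteractive database privacy. STOC 2008; J. ACM, 2013.
3. J. Fitzsimons. Pure-DP statistical query release at the conjectured square-root rate. arXiv:2607.20418, 2026.
4. A. Nikolov, J. Ullman. Open problem: optimal query release for pure differential privacy. DifferentialPrivacy.org, 2021.
5. Z. Zou. Pure differentially private query release via Laplace input smoothing. arXiv:2611.04721, 2026.
6. M. Hardt. *A Study of Privacy and Fairness in Sensitive Data Analysis.* PhD thesis, Princeton, 2011.
7. M. Hardt, K. Talwar. On the geometry of differential privacy. STOC 2010.
8. A. Bhaskara, D. Dadush, R. Krishnaswamy, K. Talwar. Unconditional differentially private mechanisms for linear queries. STOC 2012.
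9. A. Nikolov, K. Talwar, L. Zhang. The geometry of differential privacy: the sparse and approximate cases. STOC 2013.
10. A. Nikolov. Private query release via the Johnson–Lindenstrauss transform. SODA 2023.
11. S. Vadhan. The complexity of differential privacy. In *Tutorials on the Foundations of Cryptography*, Springer, 2017.
12. F. McSherry, K. Talwar. Mechanism design via differential privacy. FOCS 2007.
13. H. Asi, J. Duchi. Near instance-optimality in differential privacy. Preprint, 2020.
14. J. Błasiok, M. Bun, A. Nikolov, T. Steinke. Towards instance-optimal private query release. SODA 2019.
15. C. Jung, K. Ligett, S. Neel, A. Roth, S. Sharifi-Malvajerdi, M. Shenfeld. A new analysis of differential privacy's generalization guarantees. ITCS 2020.
16. B. Ghazi, P. Kamath, R. Kumar, P. Manurangsi, K. Wu. On differentially private counting on trees. ICALP 2023.
17. The binary tree mechanism is optimal for differentially private continual counting. arXiv:2607.00876, 2026.
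18. S. Mendelson, R. Vershynin. Entropy and the combinatorial dimension. Invent. Math. 152, 2003.
19. N. Srebro, K. Sridharan, A. Tewari. Smoothness, low noise and fast rates. NIPS 2010.
20. J. Matoušek. Tight upper bounds for the discrepancy of half-spaces. Discrete Comput. Geom. 13, 1995. See also *Geometric Discrepancy*, Springer, 1999, Chapter 5.
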